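\documentclass[12pt,a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dG}{\mathsf{d}\Gamma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Hfm}{H_{\mathrm f,m}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Pfl}{P_{\mathrm f,l}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\hH}{\widehat{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
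\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A Short Proof of the Existence of Dressed Electron States in
Translation-Invariant Non-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasler and Siebert proved that the infrared renormalized fiber Hamiltonian of the
Pauli-Fierz model has a ground state for almost every total momentum in the unit ball.
The coupling constant is arbitrary, and an energy inequality is assumed if the particle
has spin. We give a short proof of their theorem, including the strong convergence of
the dressed ground states as the photon mass is removed. A single variational estimate
bounds the soft photon density by second differences of the ground state energy, and
compactness follows by approximation with step functions. The argument needs no
perturbation theory, no second derivatives of the energy and no derivatives of photon
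wave functions.
\end{abstract}

\section{Introduction}

A moving charge carries infinitely many soft photons. This observation of Bloch and
Nordsieck \cite{BN37} has a precise counterpart in the Pauli-Fierz model: the
Hamiltonian at fixed total momentum has no ground state in Fock space if the velocity
of the particle is nonzero \cite{HH08}. One therefore looks for a ground state after
the photon cloud has been removed by a coherent transformation.

For the Nelson model this program goes back to Fr\"ohlich \cite{F73,F74}, and Pizzo
\cite{P03} constructed the states by iterated perturbation theory. Non-relativistic QED
at small coupling was treated in \cite{CF07,CFP09}. Hasler and Siebert \cite{HS22}
removed the restriction on the coupling for almost all momenta of modulus less than one,
building on their result at zero momentum \cite{HS23} and on the compactness method of
Griesemer, Lieb and Loss \cite{GLL01}. Their proof combines degenerate second order
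perturbation theory, almost everywhere second derivatives of convex functions, repeated
resolvent expansions, a photon derivative bound and a fractional moment bound in photon
position space. The simplest earlier argument of this type that we know of was given for
the Nelson model by Hasler, Hinrichs and Siebert \cite{HHS24}. It obtains compactness from
the Kolmogorov-Riesz theorem, cf.\ also \cite{HM19}. It still relies on second derivatives
of the energy and on estimates for translates in the photon momentum.

In this paper we prove the main theorem of \cite{HS22} without these tools. We keep the
general scheme of that work: a photon mass is introduced, the massive ground states are
dressed, and a convergent subsequence is extracted. Also taken from \cite{HS22,HS23} is
the insight that the curvature of the energy controls the soft photons, and that convexity
and Fatou's lemma control the curvature for almost all momenta. There are three
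simplifications.
\begin{enumerate}
\item Second derivatives are replaced by second differences. These enter through the
variational principle, so the gap and the multiplicity of the massive ground state play
no role. Their average over the total momentum is bounded by a summation by parts.
\item The pull-through formula is applied to the shifted annihilation operator before any
operator is inverted. The infrared singularity then cancels in one exact identity.
\item Compactness is deduced from a finite rank approximation in the one-photon space.
Near zero photon momentum it requires only a bound on the number of photons. Away from
zero it requires only the continuity of a resolvent. The polarization vectors may be
arbitrary measurable functions.
\end{enumerate}
The last step is a variant of an argument of G\'erard \cite{G00} for confined systems.
No result of \cite{HS22} is used. Besides textbook material we cite three facts, collected
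in Theorem~\ref{thm:known}, which are also the starting point of \cite{HS22}. None of them
concerns the limit of vanishing photon mass.

Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the results.
Section~\ref{sec:outline} explains the strategy and treats the ground state energy, and
Section~\ref{sec:trafo} constructs the renormalized Hamiltonian. The variational estimate
of Section~\ref{sec:ineq} yields the infrared bound in Section~\ref{sec:ir}, and
Section~\ref{sec:compact} completes the proof.

\section{Model}\label{sec:model}

Let $\hh=L^2(\{1,2\}\times\R^3)$, with variables $(\lambda,k)$, and let $\FF$ be the
symmetric Fock space over $\hh$. A particle of spin $s\in\{0,\frac12\}$ with fixed total
momentum is described in $\HH=\C^{2s+1}\otimes\FF$. Inner products are antilinear in the
first entry. For $f\in\hh$ we denote the annihilation and creation operators by $a(f)$ and
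$a^*(f)$, and define the field and Weyl operators
\[
\phi(f)=2^{-1/2}\big(a(f)+a^*(f)\big),\qquad
W(f)=\exp\big(2^{-1/2}(a^*(f)-a(f))\big),
\]
where closures are understood. For $m\ge0$ we put $\omega_m(k)=\sqrt{m^2+k^2}$ and
\[
\Hfm=\dG(\omega_m),\qquad \Pf=\dG(k),\qquad N=\dG(1).
\]
The pointwise annihilation operator is given by
$(a_\lambda(k)\varphi)_{(n)}=\sqrt{n+1}\,\varphi_{(n+1)}((\lambda,k),\cdot)$.
If $\varphi\in D(N^{1/2})$, the function $a\varphi\colon(\lambda,k)\mapsto a_\lambda(k)\varphi$
belongs to $L^2(\{1,2\}\times\R^3;\HH)=\hh\otimes\HH$, and
\begin{equation}\label{eq:dGamma}
\|\dG(Q)^{1/2}\varphi\|=\|(Q\otimes1)a\varphi\|
\quad\text{for every orthogonal projection $Q$ in $\hh$.}
\end{equation}

Fix $\Lambda\in(0,\infty)$ and measurable vectors $\varepsilon_1(k),\varepsilon_2(k)\in\R^3$
which complete $k/|k|$ to an orthonormal basis. Set
\[
f_A(\lambda,k)=\frac{\one_{\{|k|\le\Lambda\}}}{(2\pi)^{3/2}|k|^{1/2}}\,\varepsilon_\lambda(k),
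\qquad f_B(\lambda,k)=-\ii k\wedge f_A(\lambda,k),
\]
and $A_l=\phi(f_{A,l})$, $B_l=\phi(f_{B,l})$ for $l=1,2,3$. Let $S$ be the vector of Pauli
matrices if $s=\frac12$, and $S=0$ if $s=0$. The fiber Hamiltonian with coupling constant
$e\in\R$, photon mass $m\geq0$ and total momentum $\xi\in\R^3$ is
\[
H_m(\xi)=\tfrac12v(\xi)^2+eS\cdot B+\Hfm,\qquad v(\xi)=\xi-\Pf+eA .
\]
It is defined on $\DD_m=D(\Pf^2+\Hfm)$, which we equip with the graph norm of $\Pf^2+\Hfm$.
We write $E_m(\xi)=\inf\sigma(H_m(\xi))$ and omit the index $m$ when $m=0$. The
\emph{energy inequality} is the statement
\begin{equation}\label{eq:EI}
E_m(\xi)\ge E_m(0)\qquad\text{for all }\xi\in\R^3 .
\end{equation}

\begin{thm}\label{thm:known}
Let $e\in\R$ and $m\ge0$.
\begin{itemize}
\item[(a)] For every $\xi$ the operator $H_m(\xi)$ is self-adjoint on $\DD_m$ and bounded below.
\item[(b)] If $s=0$, then \eqref{eq:EI} holds.
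\item[(c)] If $m>0$, $|\xi|<1$ and \eqref{eq:EI} holds, then $E_m(\xi)$ is an eigenvalue of $H_m(\xi)$.
\end{itemize}
\end{thm}

Parts (a) and (c) are proved in \cite{HS23} (Theorems 3 and 4 of the arXiv version), see
also \cite{H07,LMS07}. For (b) see \cite{G72,S04,H07,LMS07}. In the situation of (c),
$\psi_m(\xi)$ denotes an arbitrary normalized eigenvector with eigenvalue $E_m(\xi)$.

By (a) and the closed graph theorem, the graph norm of $H_m(\xi)$ is equivalent to the norm
of $\DD_m$. Let $\CC$ be the space of those vectors in $\bigcap_nD(N^n)$ which lie in
$\C^{2s+1}\otimes\FF(L^2(\{1,2\}\times\{|k|\le R\}))$ for some $R$. It is dense in each
$\DD_m$, and hence a core for each $H_m(\xi)$.

If $E_m$ is differentiable at $\xi$ and $|\nabla E_m(\xi)|<1$, the photon cloud is described
by the real function
\begin{equation}\label{eq:h}
h_{m,\xi}(\lambda,k)=\frac{e\,f_A(\lambda,k)\cdot\nabla E_m(\xi)}{\omega_m(k)-k\cdot\nabla E_m(\xi)},
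\qquad
|h_{m,\xi}|\le\frac{|e|\,|f_A|}{(1-|\nabla E_m(\xi)|)\,\omega_m}.
\end{equation}
For $m>0$ it belongs to $\hh$, and we define the dressing transformation
$U_m(\xi)=W(h_{m,\xi})$.

\section{Statement of Main Results}\label{sec:results}

Let $X$ be the space of real measurable functions $g$ on $\{1,2\}\times\R^3$ which vanish for
$|k|>\Lambda$ and satisfy $\|g\|_X:=\||k|^{1/2}g\|<\infty$. For $g\in X$ we define on $\DD$
\begin{equation}\label{eq:T}
\begin{split}
T(g;\xi)={}&\frac12\sum_{l=1}^3
\Big(v_l(\xi)+\phi(k_lg)-e\inn{g,f_{A,l}}-\tfrac12\inn{g,k_lg}\Big)^2\\
&+eS\cdot B+\Hf-\phi(|k|g)+\tfrac12\inn{g,|k|g}.
\end{split}
\end{equation}
Here the brackets stand for absolutely convergent integrals. By \eqref{eq:h} we have
$h_{0,\xi}\in X$, and the \emph{infrared renormalized fiber Hamiltonian} is
\[
\hH(\xi)=T(h_{0,\xi};\xi).
\]
The first theorem justifies this name. It corresponds to \cite[Lemma 3.3, Theorem 3.4]{HS22}.

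\begin{thm}\label{thm:ren}
Suppose $E$ is differentiable at $\xi$ and $|\nabla E(\xi)|<1$. Then $\hH(\xi)$ is
self-adjoint on $\DD$. If $0<m_j\to0$ and $\nabla E_{m_j}(\xi)\to\nabla E(\xi)$, then
\[
U_{m_j}(\xi)H(\xi)U_{m_j}(\xi)^*\longrightarrow\hH(\xi)
\]
in the norm of the bounded operators $\LL(\DD,\HH)$ and in norm resolvent sense.
In particular, $\hH(\xi)\ge E(\xi)$ in this case.
\end{thm}

The second theorem is the main result, \cite[Theorem 3.5]{HS22}.

\begin{thm}\label{thm:main}
Let $e\in\R$. Assume that $s=0$, or that $s=\frac12$ and there is an $m_0>0$ such that
\eqref{eq:EI} holds for all $m\in(0,m_0)$. Then almost every $\xi$ with $|\xi|<1$ has the
following properties.
\begin{itemize}
\item[(a)] $E$ is differentiable at $\xi$, $|\nabla E(\xi)|<1$, and
$E(\xi)=\inf\sigma(\hH(\xi))$ is an eigenvalue of $\hH(\xi)$.
\item[(b)] There are masses $0<m_j\to0$ such that $U_{m_j}(\xi)\psi_{m_j}(\xi)$ converges in
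norm to a normalized ground state of $\hH(\xi)$.
\end{itemize}
\end{thm}

\begin{remark}
The signs printed in the definitions of $U_m(\xi)$ and $T$ in the arXiv version of
\cite{HS22} are not consistent with the way these operators are used there. We have fixed
them by the two properties on which that paper is based: $U_m(\xi)^*a_\lambda(k)U_m(\xi)$
equals $a_\lambda(k)+2^{-1/2}h_{m,\xi}(\lambda,k)$, and $\hH(\xi)$ is the limit of
$U_m(\xi)H(\xi)U_m(\xi)^*$. This reverses the sign of the exponent of $U_m(\xi)$ and of the
terms $\phi(k_lg)$ and $\phi(|k|g)$ in \eqref{eq:T}. The additional term
$\operatorname{Re}\inn{g,f_{B,l}}$ in \cite{HS22} vanishes, because $g$ is real and $f_B$
is imaginary.
\end{remark}

\section{Outline of the Proofs}\label{sec:outline}

From now on, except in Section~\ref{sec:trafo}, we assume that \eqref{eq:EI} holds for all
$m\in(0,m_0)$. By Theorem~\ref{thm:known}(b) this covers both cases of Theorem~\ref{thm:main}.
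Let $n_1,n_2,n_3$ be the standard basis of $\R^3$. The proof is organized around the function
$t_m$ and the discrete Laplacian $\Delta_r$ with mesh $r>0$,
\begin{align*}
t_m(\xi)&=\tfrac12\xi^2-E_m(\xi)+E_m(0),\\
\Delta_rt(\xi)&=r^{-2}\sum_{l=1}^3\big(t(\xi+rn_l)+t(\xi-rn_l)-2t(\xi)\big).
\end{align*}
The central estimate, Proposition~\ref{prop:ir}, gives
\[
\|a_\lambda(k)U_m(\xi)\psi_m(\xi)\|^2\le C|k|^{-2}\big(1+\Delta_{|k|}t_m(\xi)\big).
\]
Since $t_m$ is convex, $\Delta_rt_m$ is nonnegative, and its average over $\xi$ is bounded
uniformly in $r$ and $m$. So for almost every $\xi$, along a sequence of masses, the dressed
states contain few photons of small momentum. The remaining photons lie essentially in a
fixed finite-dimensional subspace of $\hh$. This gives a convergent subsequence, and its
limit is a ground state.

We begin with the properties of the energy. Estimate (c) below is known from \cite{LMS07},
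where it is derived differently.

\begin{lemma}\label{lem:energy}
Let $0\le m<m_0$ and $\xi,p\in\R^3$.
\begin{itemize}
\item[(a)] $E_{m'}(\xi)$ decreases to $E(\xi)$ as $m'\downarrow0$. In particular,
\eqref{eq:EI} also holds for $m=0$.
\item[(b)] $t_m$ is convex and $0\le t_m(\xi)\le\frac12\xi^2$.
\item[(c)] $E_m(\xi+p)-E_m(\xi)\ge-|\xi||p|$.
\item[(d)] If $E_m$ is differentiable at $\xi$, then $|\nabla E_m(\xi)|\le|\xi|$ and
\begin{equation}\label{eq:tangent}
E_m(\xi+p)\le E_m(\xi)+p\cdot\nabla E_m(\xi)+\tfrac12p^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\omega_{m'}$ is increasing in $m'$, and
$H(\xi)\le H_{m'}(\xi)\le H(\xi)+m'N$ on the common core $\CC$.

For a unit vector $\varphi\in\DD_m$ we complete the square in $\xi$,
\[
\inn{\varphi,H_m(\xi)\varphi}-E_m(0)=\tfrac12|\xi-b_\varphi|^2+c_\varphi,
\qquad b_\varphi\in\R^3,\ c_\varphi\in\R .
\]
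Hence $t_m$ is a supremum of affine functions, and so it is convex. Taking $\xi=b_\varphi$ and
using \eqref{eq:EI} shows $c_\varphi\ge0$. Therefore
\[
\mu(\xi):=\sqrt{2(E_m(\xi)-E_m(0))}=\inf_\varphi\sqrt{|\xi-b_\varphi|^2+2c_\varphi}
\]
is an infimum of $1$-Lipschitz functions, and thus $1$-Lipschitz. As $\mu(0)=0$, we get
$0\le\mu(\xi)\le|\xi|$, which proves (b). Part (c) follows from
\[
\tfrac12\big(\mu(\xi+p)^2-\mu(\xi)^2\big)\ge\mu(\xi)\big(\mu(\xi+p)-\mu(\xi)\big)\ge-|\xi||p| .
\]
In (d), the first claim follows from (c), and the second says that $t_m$ lies above its
tangent plane.
\end{proof}

By (b) and (c), the second differences of $t_m$ satisfy
\begin{equation}\label{eq:diff}
0\le t_m(\xi+p)+t_m(\xi-p)-2t_m(\xi)\le p^2+2|\xi||p| .
\end{equation}

\begin{lemma}\label{lem:good}
Let $m_j\in(0,m_0)$ tend to zero. For almost every $\xi$ with $|\xi|<1$, the functions $E$ and
$E_{m_j}$, $j\in\N$, are differentiable at $\xi$, $\nabla E_{m_j}(\xi)\to\nabla E(\xi)$, and
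\[
\liminf_{j\to\infty}I_{m_j}(\xi)<\infty,\qquad\text{where}\quad
I_m(\xi):=\int_0^\Lambda r^{-1/2}\Delta_rt_m(\xi)\,dr .
\]
\end{lemma}

\begin{proof}
Convex functions are differentiable almost everywhere, which gives the first claim. At a common
point of differentiability the sequence $\nabla E_{m_j}(\xi)$ is bounded. By \eqref{eq:tangent}
and Lemma~\ref{lem:energy}(a), each of its limit points $u$ satisfies
$E(\xi+p)\le E(\xi)+p\cdot u+\frac12p^2$ for all $p$. This forces $u=\nabla E(\xi)$.

Choose $0\le\kappa\in C_c^\infty(\R^3)$ with $\kappa=1$ on the unit ball. Since
$\Delta_rt_m\ge0$, we have for $0<r\le\Lambda$
\[
\int_{|\xi|<1}\Delta_rt_m\,d\xi\le\int\kappa\,\Delta_rt_m\,d\xi
=\int t_m\,\Delta_r\kappa\,d\xi\le\frac12\int\xi^2|\Delta_r\kappa|\,d\xi\le C,
\]
with $C$ independent of $r$ and $m$. Thus $\int_{|\xi|<1}I_m\,d\xi\le2C\Lambda^{1/2}$, and
Fatou's lemma gives the last claim.
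\end{proof}

\section{Transformation of the Hamiltonian}\label{sec:trafo}

In this section $\xi$ is fixed and $T(g)=T(g;\xi)$. The standard facts about field and Weyl
operators that we use are listed in Appendix~\ref{app}.

\begin{prop}\label{prop:T}
The map $T\colon X\to\LL(\DD,\HH)$ is continuous, and every $T(f)$ is self-adjoint on $\DD$.
If $f\in X$ and $g\in X\cap\hh$, then $W(g)\DD=\DD$ and
\begin{equation}\label{eq:group}
W(g)T(f)W(g)^*=T(f+g).
\end{equation}
\end{prop}

\begin{proof}
In the notation of the appendix, $\|k_lg\|_\circ$ and $\||k|g\|_\circ$ are at most $\|g\|_X$,
and $\|f_{A,l}\|_\circ$ and $\|f_{B,l}\|_\circ$ are finite. Moreover
$|\inn{g,f_{A,l}}|\le\|g\|_X\|f_{A,l}\|_\circ$, and $|\inn{g,k_lg'}|$ and $|\inn{g,|k|g'}|$
are at most $\|g\|_X\|g'\|_X$. If we expand the square in \eqref{eq:T} and use
\eqref{eq:A2}, we see that $T(g)$ is a finite sum of bounded multilinear expressions in $g$
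with values in $\LL(\DD,\HH)$. This proves continuity. Each $T(g)$ is symmetric.

Let $g\in X\cap\hh$. On $\CC$, the relations \eqref{eq:A3} give \eqref{eq:group} by direct
substitution. Together with \eqref{eq:A2} they also show that $W(g)(\Pf^2+\Hf)W(g)^*$ is
bounded on $\CC$ with respect to the norm of $\DD$. Since $\CC$ is dense in $\DD$, it follows
that $W(g)^*$ maps $\DD$ boundedly into itself. The same holds for $W(g)=W(-g)^*$. Hence
$W(g)\DD=\DD$, and \eqref{eq:group} extends to $\DD$.

The operator $T(0)=H(\xi)$ is self-adjoint on $\DD$. By continuity and the Kato-Rellich
theorem, so is $T(f)$ whenever $\|f\|_X$ is small. An arbitrary $f\in X$ is the sum of
$\one_{\{|k|<\sigma\}}f$, which is small in $X$ for small $\sigma$, and
$\one_{\{|k|\ge\sigma\}}f\in X\cap\hh$. So $T(f)$ is self-adjoint by \eqref{eq:group}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ren}]
Self-adjointness was just shown. For large $j$, \eqref{eq:h} gives
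$|k|^{1/2}|h_{m_j,\xi}|\le C|k|^{-1}\one_{\{|k|\le\Lambda\}}$. Hence
$h_{m_j,\xi}\to h_{0,\xi}$ in $X$ by dominated convergence. By Proposition~\ref{prop:T},
\[
T_j:=U_{m_j}(\xi)H(\xi)U_{m_j}(\xi)^*=T(h_{m_j,\xi})\longrightarrow\hH(\xi)
\quad\text{in }\LL(\DD,\HH).
\]
The bound $T_j\ge E(\xi)$ passes to the limit. Finally,
$(\hH(\xi)+\ii)^{-1}\in\LL(\HH,\DD)$ by the closed graph theorem, and therefore
\[
\|(T_j+\ii)^{-1}-(\hH(\xi)+\ii)^{-1}\|\le\|(\hH(\xi)-T_j)(\hH(\xi)+\ii)^{-1}\|\to0 .\qedhere
\]
\end{proof}

\section{Operator Inequalities}\label{sec:ineq}

In this section and the next, $|\xi|<1$, $0<m<m_0$, and $E_m$ is differentiable at $\xi$.
Constants $C$ may depend on $e$, $\Lambda$, $m_0$ and $\xi$, but not on $m$, $k$, $r$ or the
choice of $\psi_m(\xi)$. We abbreviate
\[
\psi=\psi_m(\xi),\quad v=v(\xi),\quad u=\nabla E_m(\xi),\quad h=h_{m,\xi},\quad
K=H_m(\xi)-E_m(\xi),
\]
so that $K\ge0$, $K\psi=0$ and $|u|\le|\xi|$. We also introduce the self-adjoint operators
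\begin{equation}\label{eq:L}
L(k)=H_m(\xi-k)-E_m(\xi)+\omega_m(k)=K-k\cdot v+\tfrac12k^2+\omega_m(k)
\end{equation}
on $\DD_m$. Inequalities between operators are meant as quadratic forms on $\DD_m$. Part (c)
of the next lemma takes the place of second order perturbation theory.

\begin{lemma}\label{lem:ineq}
The following holds.
\begin{itemize}
\item[(a)] $L(k)\ge(1-|\xi|)|k|$ for all $k$, and $K+|k|\le CL(k)$ for $|k|\le\Lambda$.
\item[(b)] $v^2\le2K+C$.
\item[(c)] For $0<r\le|k|\le\Lambda$, $l=1,2,3$ and $\varphi\in\DD_m$,
\[
|\inn{\varphi,(v_l-u_l)\psi}|^2\le C\,\Delta_rt_m(\xi)\,\inn{\varphi,L(k)\varphi}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first bound follows from Lemma~\ref{lem:energy}(c). By \eqref{eq:L} and the same lemma,
\[
2L(k)-K=H_m(\xi-2k)-E_m(\xi)+2\omega_m(k)-k^2\ge-k^2 .
\]
Thus $K+|k|\le2L(k)+(\Lambda+1)|k|\le CL(k)$ for $|k|\le\Lambda$.

(b) By \eqref{eq:A1} we have $eS\cdot B+\Hfm\ge eS\cdot B+\Hf\ge-C$. It remains to note that
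$E_m(\xi)\le E_{m_0}(\xi)$.

(c) The inequalities $H_m(\xi-p)\ge E_m(\xi-p)$ and \eqref{eq:tangent} can be written as
\begin{align*}
p\cdot v&\le K+\tfrac12p^2+E_m(\xi)-E_m(\xi-p),\\
-p\cdot u&\le\tfrac12p^2+E_m(\xi)-E_m(\xi+p).
\end{align*}
Their sum is $p\cdot(v-u)\le K+t_m(\xi+p)+t_m(\xi-p)-2t_m(\xi)$. We take $p=\pm rn_l$. As
second differences of $t_m$ are nonnegative, this gives
\[
\pm r(v_l-u_l)\le M:=K+r^2\Delta_rt_m(\xi).
\]
If $F$ is symmetric and $\pm F\le M$, then
$|\inn{\varphi,F\psi}|^2\le\inn{\varphi,M\varphi}\inn{\psi,M\psi}$. This follows from the
Cauchy-Schwarz inequality for the nonnegative forms $M+F$ and $M-F$, whose difference is $2F$
and whose sum is $2M$. In our case $\inn{\psi,M\psi}=r^2\Delta_rt_m(\xi)$, and so
\[
|\inn{\varphi,(v_l-u_l)\psi}|^2\le\Delta_rt_m(\xi)\,\inn{\varphi,M\varphi}.
\]
By \eqref{eq:diff} we have $r^2\Delta_rt_m(\xi)\le3r^2+6r\le C|k|$. Hence $M\le CL(k)$ by (a).
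\end{proof}

\section{Infrared Bounds}\label{sec:ir}

We need the pull-through formula, which goes back to \cite{F73}, cf.\ also
\cite{CF07,HH08,HS23}. For completeness we include a proof. The arguments $(\lambda,k)$ of
$f_A$, $f_B$ and $h$ are suppressed.

\begin{lemma}\label{lem:pull}
For almost every $(\lambda,k)$ we have $a_\lambda(k)\psi\in\DD_m$ and
\begin{equation}\label{eq:pull}
\sqrt2\,L(k)a_\lambda(k)\psi=-e(f_A\cdot v+f_B\cdot S)\psi .
\end{equation}
\end{lemma}

\begin{proof}
On $\CC$ the canonical commutation relations give, almost everywhere,
\begin{gather*}
a_\lambda(k)v=(v-k)a_\lambda(k)+2^{-1/2}ef_A,\qquad
a_\lambda(k)B=Ba_\lambda(k)+2^{-1/2}f_B,\\
a_\lambda(k)\Hfm=(\Hfm+\omega_m(k))a_\lambda(k).
\end{gather*}
Choose $\varphi_n\in\CC$ with $\varphi_n\to\psi$ in $\DD_m$. Since $k\cdot f_A=0$, we obtain
for almost every $(\lambda,k)$ and all $\chi\in\CC$
\[
\inn{\chi,a_\lambda(k)K\varphi_n}=\inn{L(k)\chi,a_\lambda(k)\varphi_n}
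+2^{-1/2}e\inn{\chi,(f_A\cdot v+f_B\cdot S)\varphi_n}.
\]
We have $v\varphi_n\to v\psi$ and $K\varphi_n\to0$ in $\HH$. Because $mN\le\Hfm$ and
$(N+1)^{-1/2}a$ is a contraction from $\HH$ to $\hh\otimes\HH$, it follows that
$a\varphi_n\to a\psi$ and $(N+1)^{-1/2}aK\varphi_n\to0$ in $\hh\otimes\HH$. Along a
subsequence both limits hold pointwise almost everywhere. At such points, for all $\chi\in\CC$,
\[
0=\inn{L(k)\chi,a_\lambda(k)\psi}+2^{-1/2}e\inn{\chi,(f_A\cdot v+f_B\cdot S)\psi}.
\]
This is the claim, since $\CC$ is a core for the self-adjoint operator $L(k)$.
\end{proof}

Let $\hpsi_m=U_m(\xi)\psi$. By \eqref{eq:A4} we have $\hpsi_m\in D(N^{1/2})$ and
\begin{equation}\label{eq:eta}
\sqrt2\,a_\lambda(k)\hpsi_m=U_m(\xi)\eta,\qquad\text{where}\quad
\eta:=\sqrt2\,a_\lambda(k)\psi+h\psi .
\end{equation}
By Lemma~\ref{lem:pull} and Lemma~\ref{lem:ineq}(a), this vanishes for almost all $k$ with
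$|k|>\Lambda$.

\begin{prop}\label{prop:ir}
For almost every $(\lambda,k)$ with $|k|\le\Lambda$ and all $r\in(0,|k|]$,
\[
\|a_\lambda(k)\hpsi_m\|^2\le C|k|^{-2}\big(1+\Delta_rt_m(\xi)\big).
\]
\end{prop}

\begin{proof}
Since $K\psi=0$, we have $L(k)\psi=(\omega_m(k)-k\cdot v+\frac12k^2)\psi$. The definition of
$h$ says that $(\omega_m(k)-k\cdot u)h=ef_A\cdot u$. Combining these two facts with
\eqref{eq:pull} yields
\begin{equation}\label{eq:key}
L(k)\eta=-(ef_A+hk)\cdot(v-u)\psi+\big(\tfrac12k^2h-ef_B\cdot S\big)\psi .
\end{equation}
By \eqref{eq:h},
\[
|ef_A+hk|\le C|k|^{-1/2},\qquad \|\tfrac12k^2h-ef_B\cdot S\|\le C|k|^{1/2}.
\]
Put $q=\inn{\eta,L(k)\eta}$. Lemma~\ref{lem:ineq}(a) gives $|k|\|\eta\|^2\le Cq$. Taking the
inner product of \eqref{eq:key} with $\eta$ and using Lemma~\ref{lem:ineq}(c), we find
\[
q\le C|k|^{-1/2}\big(\Delta_rt_m(\xi)\big)^{1/2}q^{1/2}+Cq^{1/2}.
\]
Hence $\|\eta\|^2\le C|k|^{-1}q\le C|k|^{-2}(\Delta_rt_m(\xi)+|k|)$, and \eqref{eq:eta}
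finishes the proof.
\end{proof}

Away from $k=0$ no cancellation is needed, and a crude continuity statement suffices.

\begin{lemma}\label{lem:lip}
There are functions $Y_m,Z_m\colon\R^3\setminus\{0\}\to\HH^3$ such that almost everywhere
\[
a_\lambda(k)\hpsi_m=f_A(\lambda,k)\cdot Y_m(k)+f_B(\lambda,k)\cdot Z_m(k).
\]
On each shell $\{\sigma\le|k|\le\Lambda\}$, $\sigma>0$, they are Lipschitz continuous with a
constant $C_\sigma$ that does not depend on $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:pull} and \eqref{eq:eta} we may take
\[
Y_m(k)=\frac e{\sqrt2}\,U_m(\xi)\Big(\frac{u}{\omega_m(k)-k\cdot u}-L(k)^{-1}v\Big)\psi,\qquad
Z_m(k)=-\frac e{\sqrt2}\,U_m(\xi)L(k)^{-1}S\psi .
\]
On the shell, Lemma~\ref{lem:ineq}(a),(b) give $1+v^2\le C_\sigma L(k)$. Hence $\|L(k)^{-1}\|$
and $\|v_lL(k)^{-1}\|$ are at most $C_\sigma$. As $\omega_m$ is $1$-Lipschitz, \eqref{eq:L} implies
\[
\|L(k)^{-1}-L(k')^{-1}\|=\|L(k)^{-1}(L(k')-L(k))L(k')^{-1}\|\le C_\sigma|k-k'| .
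\]
The function $\omega_m(k)-k\cdot u$ is $2$-Lipschitz and at least $(1-|\xi|)\sigma$ on the
shell. Since $\|v_l\psi\|\le C$ by Lemma~\ref{lem:ineq}(b), the claim follows.
\end{proof}

\section{Compactness Argument}\label{sec:compact}

The following criterion rests on the inequality $1-\Gamma(Q)\le\dG(1-Q)$. G\'erard \cite{G00}
used inequalities of this kind with cutoffs in phase space, and we use a projection of finite rank.

\begin{lemma}\label{lem:compact}
Let $\varphi_j\in D(N^{1/2})$ be unit vectors with $\sup_j\|a\varphi_j\|<\infty$. Suppose that
for every $\epsilon>0$ there is a finite-dimensional subspace $V\subset\hh$ with
$\operatorname{dist}(a\varphi_j,V\otimes\HH)\le\epsilon$ for all $j$. Then $(\varphi_j)$ has a
convergent subsequence.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $V$ and let $n\in\N$. The operators $\dG(1-Q)$ and $N$
commute and have spectrum in $\N_0$. Their joint spectral projection $\Pi$ for
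$\{\dG(1-Q)=0,\ N\le n\}$ therefore satisfies $1-\Pi\le\dG(1-Q)+N/n$. By \eqref{eq:dGamma},
\[
\|(1-\Pi)\varphi_j\|^2\le\epsilon^2+n^{-1}\|a\varphi_j\|^2 .
\]
The range of $\Pi$ consists of the states with at most $n$ photons, all of them in $V$, so it is
finite-dimensional. As $\epsilon$ and $n$ are arbitrary, the sequence is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with any sequence $m_j\in(0,m_0)$ tending to zero, and let $\xi$ be a point at which the
conclusions of Lemma~\ref{lem:good} hold. By Lemma~\ref{lem:energy}(d),
$|\nabla E(\xi)|\le|\xi|<1$, so Theorem~\ref{thm:ren} applies. After passing to a subsequence
we may assume $\sup_jI_{m_j}(\xi)<\infty$. Write $\hpsi_j=U_{m_j}(\xi)\psi_{m_j}(\xi)$. In the
following, constants do not depend on $j$.

\medskip\noindent\underline{Step 1:} A subsequence of $(\hpsi_j)$ converges to a unit vector $\hpsi$.

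\medskip
Let $0<\sigma\le\Lambda$. Proposition~\ref{prop:ir} with $r=|k|$ gives, in polar coordinates,
\begin{equation}\label{eq:soft}
\begin{split}
\sum_\lambda\int_{|k|\le\sigma}\|a_\lambda(k)\hpsi_j\|^2dk
&\le C\int_0^\sigma\big(1+\Delta_rt_{m_j}(\xi)\big)dr\\
&\le C\big(\sigma+\sigma^{1/2}I_{m_j}(\xi)\big)\le C\sigma^{1/2}.
\end{split}
\end{equation}
The choice $\sigma=\Lambda$ shows $\sup_j\|a\hpsi_j\|<\infty$. Now divide the shell
$\{\sigma\le|k|\le\Lambda\}$ into finitely many Borel sets $\Sigma_\nu$ of diameter at most
$\delta$, and pick $k_\nu\in\Sigma_\nu$. Let $V$ be the span of the functions
$\one_{\Sigma_\nu}f_{A,l}$ and $\one_{\Sigma_\nu}f_{B,l}$. Then
\[
\sum_\nu\one_{\Sigma_\nu}\big(f_A\cdot Y_{m_j}(k_\nu)+f_B\cdot Z_{m_j}(k_\nu)\big)\in V\otimes\HH .
\]
By \eqref{eq:soft} and Lemma~\ref{lem:lip}, the squared distance of this vector from $a\hpsi_j$
is at most $C\sigma^{1/2}+C_\sigma\delta^2$. This becomes arbitrarily small if we choose first
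$\sigma$ and then $\delta$. Hence Lemma~\ref{lem:compact} applies.

\medskip\noindent\underline{Step 2:} The vector $\hpsi$ is a ground state of $\hH(\xi)$.

\medskip
Let $T_j=U_{m_j}(\xi)H(\xi)U_{m_j}(\xi)^*\ge E(\xi)$. Since $H(\xi)\le H_{m_j}(\xi)$ on
$\DD_{m_j}\subset\DD$, the Cauchy-Schwarz inequality gives for every $\chi\in\DD$
\begin{align*}
|\inn{(T_j-E(\xi))\chi,\hpsi_j}|^2
&\le\inn{\chi,(T_j-E(\xi))\chi}\,\inn{\psi_{m_j}(\xi),(H(\xi)-E(\xi))\psi_{m_j}(\xi)}\\
&\le\inn{\chi,(T_j-E(\xi))\chi}\,\big(E_{m_j}(\xi)-E(\xi)\big).
\end{align*}
We have $T_j\chi\to\hH(\xi)\chi$ by Theorem~\ref{thm:ren}, and $E_{m_j}(\xi)\to E(\xi)$ by
Lemma~\ref{lem:energy}(a). Passing to the limit along the subsequence of Step 1, we obtain
$\inn{(\hH(\xi)-E(\xi))\chi,\hpsi}=0$ for all $\chi\in\DD$. As $\hH(\xi)$ is self-adjoint on
$\DD$, this means $\hpsi\in\DD$ and $\hH(\xi)\hpsi=E(\xi)\hpsi$. Together with
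$\hH(\xi)\ge E(\xi)$, this proves (a) and (b).
\end{proof}

\begin{remark}
The argument also gives the pointwise criterion of \cite[Theorem 8.1]{HS22}. There it is
assumed that $\nabla E_{m_j}(\xi)\to\nabla E(\xi)$ at a given $\xi$ with $|\xi|<1$, and that the
derivatives $\partial_l^2E_{m_j}(\xi)$ exist and are bounded below uniformly in $j$. Letting
$r\downarrow0$ in Proposition~\ref{prop:ir} then yields
$\|a_\lambda(k)\hpsi_j\|^2\le C|k|^{-2}$. This implies the final bound in \eqref{eq:soft}, and
the rest of the proof is unchanged.
\end{remark}

\appendix

\section{Statements about Field and Weyl Operators}\label{app}

We recall some standard facts, see for example \cite[Chapter 5]{A18}. Let $f,f'\in\hh$ vanish for
$|k|>\Lambda$, and put $\|f\|_\circ=\||k|^{-1/2}f\|$, so that $\|f\|\le\Lambda^{1/2}\|f\|_\circ$.
With a constant depending only on $\Lambda$,
\begin{equation}\label{eq:A1}
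\begin{split}
\|\phi(f)\varphi\|&\le C\|f\|_\circ\|(\Hf+1)^{1/2}\varphi\|,\\
\|\phi(f)\phi(f')\varphi\|&\le C\|f\|_\circ\|f'\|_\circ\|(\Hf+1)\varphi\|.
\end{split}
\end{equation}
Furthermore, $[\Pfl,\phi(f)]=-\ii\phi(\ii k_lf)$ on $\CC$, and
$(\Hf+1)\Pfl^2\le(\Pf^2+\Hf+1)^2$. Hence, in the norm of $\LL(\DD,\HH)$,
\begin{equation}\label{eq:A2}
\|\phi(f)\|+\|\phi(f)\Pfl\|+\|\Pfl\phi(f)\|\le C\|f\|_\circ,\qquad
\|\phi(f)\phi(f')\|\le C\|f\|_\circ\|f'\|_\circ .
\end{equation}
Let $g\in\hh$ vanish for $|k|>\Lambda$, and let $b$ be multiplication by $k_l$ or by $|k|$. The
space $\CC$ is invariant under $W(g)$, $\phi(f)$ and $\dG(b)$, and on $\CC$
\begin{equation}\label{eq:A3}
\begin{split}
W(g)\phi(f)W(g)^*&=\phi(f)-\operatorname{Re}\inn{g,f},\\
W(g)\dG(b)W(g)^*&=\dG(b)-\phi(bg)+\tfrac12\inn{g,bg}.
\end{split}
\end{equation}
Finally, $W(g)$ leaves $D(N^{1/2})$ invariant, and for $\varphi\in D(N^{1/2})$ we have almost everywhere
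\begin{equation}\label{eq:A4}
a_\lambda(k)W(g)\varphi=W(g)\big(a_\lambda(k)+2^{-1/2}g(\lambda,k)\big)\varphi .
\end{equation}

\begin{thebibliography}{HHS24}
\footnotesize

\bibitem[Ara18]{A18} A.~Arai, \emph{Analysis on Fock Spaces and Mathematical Theory of Quantum
Fields}, World Scientific, 2018.

\bibitem[BN37]{BN37} F.~Bloch and A.~Nordsieck, Note on the radiation field of the electron,
\emph{Phys. Rev.} 52 (1937), 54--59.

\bibitem[CF07]{CF07} T.~Chen and J.~Fr\"ohlich, Coherent infrared representations in
non-relativistic QED, \emph{Proc. Sympos. Pure Math.} 76 (2007). arXiv:math-ph/0601009.

\bibitem[CFP09]{CFP09} T.~Chen, J.~Fr\"ohlich and A.~Pizzo, Infraparticle scattering states in
non-relativistic QED: II. Mass shell properties, \emph{J. Math. Phys.} 50 (2009), 012103.

\bibitem[Fr\"o73]{F73} J.~Fr\"ohlich, On the infrared problem in a model of scalar electrons and
massless, scalar bosons, \emph{Ann. Inst. H. Poincar\'e A} 19 (1973), 1--103.

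\bibitem[Fr\"o74]{F74} J.~Fr\"ohlich, Existence of dressed one electron states in a class of
persistent models, \emph{Fortschr. Phys.} 22 (1974), 159--198.

\bibitem[G\'er00]{G00} C.~G\'erard, On the existence of ground states for massless Pauli-Fierz
Hamiltonians, \emph{Ann. Henri Poincar\'e} 1 (2000), 443--459.

\bibitem[GLL01]{GLL01} M.~Griesemer, E.~H.~Lieb and M.~Loss, Ground states in non-relativistic
quantum electrodynamics, \emph{Invent. Math.} 145 (2001), 557--595.

\bibitem[Gro72]{G72} L.~Gross, Existence and uniqueness of physical ground states,
\emph{J. Funct. Anal.} 10 (1972), 52--109.

\bibitem[HH08]{HH08} D.~Hasler and I.~Herbst, Absence of ground states for a class of translation
invariant models of non-relativistic QED, \emph{Comm. Math. Phys.} 279 (2008), 769--787.

\bibitem[HHS24]{HHS24} D.~Hasler, B.~Hinrichs and O.~Siebert, Non-Fock ground states in the
translation-invariant Nelson model revisited non-perturbatively, \emph{J. Funct. Anal.} 286 (2024).
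arXiv:2302.06998.

\bibitem[HS22]{HS22} D.~Hasler and O.~Siebert, Ground states for infrared renormalized
translation-invariant non-relativistic QED, arXiv:2207.09559 (2022).

\bibitem[HS23]{HS23} D.~Hasler and O.~Siebert, Ground states for translationally invariant
Pauli-Fierz models at zero momentum, \emph{J. Funct. Anal.} 284 (2023). arXiv:2007.01250.

\bibitem[Hir07]{H07} F.~Hiroshima, Fiber Hamiltonians in non-relativistic quantum electrodynamics,
\emph{J. Funct. Anal.} 252 (2007), 314--355.

\bibitem[HM19]{HM19} F.~Hiroshima and O.~Matte, Ground states and associated path measures in the
renormalized Nelson model, arXiv:1903.12024 (2019).

\bibitem[LMS07]{LMS07} M.~Loss, T.~Miyao and H.~Spohn, Lowest energy states in nonrelativistic QED:
atoms and ions in motion, \emph{J. Funct. Anal.} 243 (2007), 353--393.

\bibitem[Piz03]{P03} A.~Pizzo, One-particle (improper) states in Nelson's massless model,
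\emph{Ann. Henri Poincar\'e} 4 (2003), 439--486.

\bibitem[Spo04]{S04} H.~Spohn, \emph{Dynamics of Charged Particles and Their Radiation Field},
Cambridge University Press, 2004.

\end{thebibliography}
\end{document}
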